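\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Pf}{\operatorname{Pf}}
\begin{document}
\title{The minimal degree of a polynomial identity\\
of the matrix algebra with the transpose involution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, in characteristic $0$, every $*$-polynomial identity of the $n\times n$ matrices
with the transpose involution has degree at least $2n-3$. The previous lower bound was $n+1$.
The new bound is attained for every even $n\geq4$, so it solves the problem of the minimal degree
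for these $n$. For odd $n$ the minimal degree is $2n-3$ or $2n-2$.
The proof uses the sign permutation representation on the tensor powers of a purely odd vector space,
and it also applies to matrix superalgebras with the orthosymplectic involution.
For the symplectic involution we obtain the weaker lower bound $3n/2-1$.
\end{abstract}

\section{Introduction}
By the theorem of Amitsur and Levitzki \cite{A-L}, the least degree of a polynomial identity of the
matrix algebra $M_n$ is $2n$. It is attained by the standard polynomial $s_{2n}$, where
$s_d=\sum_{w\in\mathfrak{S}_d}\sgn(w)x_{w(1)}\cdots x_{w(d)}$.
If $M_n$ carries an involution $*$, a nonzero noncommutative polynomial in
$x_1,x_1^*,x_2,x_2^*,\ldots$ which vanishes on $M_n$ is called a $*$-identity.
The least degree of a $*$-identity has been known only for small $n$.
We work in characteristic $0$, and denote this degree by $d_t(n)$ for the transpose
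and by $d_s(n)$ for the symplectic involution.

Upper bounds have a long history. Kostant \cite{Kos} showed that $s_{2n-2}$ vanishes on
skew-symmetric matrices when $n$ is even, and Rowen \cite{Row1} proved this for every $n\geq2$.
For the symplectic involution, Rowen \cite{Row2} found an identity of degree $2n-2$, and
Hill \cite{Hill2} one of degree $2n-3$ for $n\geq4$.
D'Amour and Racine \cite{D-R1,D-R2} settled the cases $n\leq4$; in particular
$d_t(2)=2$, $d_t(3)=4$ and $d_t(4)=5$.
The best general lower bound known to us is that of Giambruno \cite{Gia}, who proved in 1990 that
the degree exceeds $n$ when $n>2$. Thus a factor of about two separated the bounds.
The staircase of matrix units, which gives the lower bound in the Amitsur-Levitzki theorem,
does not close this gap, because it needs the diagonal units and these are not skew-symmetric.

Razmyslov \cite{Raz} and Procesi \cite{Pro} described the trace identities of matrices by
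Schur-Weyl reciprocity. Sergeev \cite{Ser} and Berele-Regev \cite{B-R} extended the reciprocity to
$\mathbb{Z}_2$-graded spaces by means of the sign permutation representation, and Mitsuhashi \cite{Mit}
established its $q$-analogue. Like \cite{Mit} and its predecessors, we work with
a graded tensor space. Only the case $q=1$ is needed.
The twist by the sign character, used in \cite{Raz} and in Regev's work on alternating
groups \cite{Reg}, is a forerunner of our argument.

In this paper, we prove that
\begin{equation}
d_t(n)\geq2n-3\quad\text{for all $n$},\qquad d_t(n)=2n-3\quad\text{for even $n\geq4$}.
\end{equation}
A multilinear $*$-identity of degree $r-1$ is a function $F$ on the perfect matchings of $2r$ points.
It is a linear combination of minors, and each minor is a contraction of vectors in an odd plane.
A third odd plane gives a weight $\psi$ such that $\sum\psi F^2$ is, up to sign, a nonzero sum of squares.
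But the tensor product of three odd planes is odd and has dimension $8$.
This makes the same sum a combination of Pfaffians of matrices of rank at most $8$,
and these vanish when $r<2n-2$.

The new result is the lower bound. To the best of our knowledge, the identity which attains it
is due to D'Amour and Racine for $n=4$ and to Hill \cite{Hill1} for general even $n$.
We claim no novelty for it, but we include a short proof.
Two questions remain open. For odd $n\geq5$ we do not decide between $2n-3$ and $2n-2$,
and for the symplectic involution we prove only $d_s(n)\geq3n/2-1$.

\section{The sign permutation representation and perfect matchings}
In this section we introduce the functions on matchings which come from odd vector spaces.

Let $\M_r$ be the set of perfect matchings of $\{1,\ldots,2r\}$, and let $\Q[\M_r]$ be the
$\mathfrak{S}_{2r}$-module of rational valued functions on it. Products of functions are pointwise.
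We fix $\iota=\{\{1,2\},\ldots,\{2r-1,2r\}\}$. For $\sigma\in\M_r$, the edges of $\sigma$ and $\iota$
together form disjoint cycles of even length, a common edge being a cycle of length $2$.
We denote their number by $c(\sigma)$, and call $\sigma$ connected if $c(\sigma)=1$.

Let $V=V_{\bar0}\oplus V_{\bar1}$ be a $\mathbb{Z}_2$-graded $\Q$-vector space with a nondegenerate
bilinear form $\langle\cdot,\cdot\rangle$. We assume that the form is symmetric on $V_{\bar0}$ and
alternating on $V_{\bar1}$, and that the two parts are orthogonal.
In the sign permutation representation of $\mathfrak{S}_{2r}$ on $V^{\otimes2r}$, a simple transposition
acts on two adjacent homogeneous factors by
\[
v\otimes v'\longmapsto(-1)^{|v||v'|}v'\otimes v.
\]
The linear form
$\omega_\iota(v_1\otimes\cdots\otimes v_{2r})=\prod_i\langle v_{2i-1},v_{2i}\rangle$
is invariant under the stabilizer of $\iota$. Hence the contraction
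$\omega_\sigma=\omega_\iota\circ g^{-1}$, where $\sigma=g\iota$, is well defined.

Let $U$ be such a space with $U=U_{\bar1}$, and let $u=(u_1,\ldots,u_{2r})$ be a sequence of vectors in $U$.
We define $[u]\in\Q[\M_r]$ by $[u](\sigma)=\omega_\sigma(u_1\otimes\cdots\otimes u_{2r})$.
If $\sigma=\{\{p_1,q_1\},\ldots,\{p_r,q_r\}\}$, then
\begin{equation}\label{odd}
[u](\sigma)=\sgn(p_1,q_1,\ldots,p_r,q_r)\prod_{i=1}^r\langle u_{p_i},u_{q_i}\rangle,
\end{equation}
where the sign is that of the displayed rearrangement of $1,\ldots,2r$.
For a set $K$ of disjoint pairs, let $1_K$ be the characteristic function of the matchings which contain $K$.
We put
\[
\F(e,s)=\operatorname{span}\big\{1_K\,[u]\;\big|\;\dim U=e,\ |K|\leq s\big\}\subseteq\Q[\M_r].
\]
This subspace is stable under $\mathfrak{S}_{2r}$.

\begin{Prop}\label{pfaff}
\textup{(1)} If $F_i\in\F(e_i,s_i)$ for $i=1,2,3$, then
\[
F_1F_2F_3\in\F(e_1e_2e_3,\,s_1+s_2+s_3).
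\]
\textup{(2)} If $F\in\F(e,s)$ and $2(r-s)>e$, then $\sum_{\sigma\in\M_r}F(\sigma)=0$.
\end{Prop}
\begin{proof}
(1) The tensor product of three nondegenerate alternating forms is nondegenerate and alternating.
Since $\sgn^3=\sgn$, formula \eqref{odd} gives
\[
[u]\,[u']\,[u'']=\big[(u_p\otimes u'_p\otimes u''_p)_{p}\big].
\]
Moreover $1_K1_{K'}1_{K''}$ equals $1_{K\cup K'\cup K''}$ if the union consists of disjoint pairs,
and is zero otherwise.

(2) We may assume $F=1_K[u]$. Let $Z$ be the set of points not covered by $K$.
By \eqref{odd} and the definition of the Pfaffian,
\[
\sum_\sigma F(\sigma)=\pm\prod_{\{p<q\}\in K}\langle u_p,u_q\rangle\cdot
\Pf\big(\langle u_p,u_q\rangle\big)_{p,q\in Z}.
\]
The matrix has size $|Z|\geq2(r-s)>e$ and rank at most $e$. Hence its Pfaffian is zero.
\end{proof}

\begin{Prop}\label{weight}
For each $\sigma_0\in\M_r$ there is $\psi\in\F(2,0)$ such that $\psi(\sigma_0)\neq0$ and
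\[
\psi(\sigma)\in\{0,\,(-1)^{r-c(\sigma)}\}\qquad\text{for all $\sigma\in\M_r$}.
\]
\end{Prop}
\begin{proof}
The cycles formed by $\sigma_0$ and $\iota$ have even length. So we can name the points of the $i$-th
pair of $\iota$ as $p_i,q_i$ in such a way that every pair of $\sigma_0$ joins some $p_i$ to some $q_j$.
Let $U$ have a basis $y,y'$ with $\langle y,y'\rangle=1$, and put $u_{p_i}=y$, $u_{q_i}=y'$.
Then $[u](\sigma)=0$ unless $\sigma=\{\{p_i,q_{w(i)}\}\}_i$ for some $w\in\mathfrak{S}_r$.
In that case $w$ has $c(\sigma)$ cycles, and \eqref{odd} gives
\[
[u](\sigma)=\sgn(w)\,[u](\iota)=(-1)^{r-c(\sigma)}[u](\iota).
\]
Since $[u](\iota)=\pm1$, the function $\psi=[u](\iota)\,[u]$ has the required properties.
\end{proof}

\section{Schur-Weyl reciprocity and identities with involution}
Let $\dim V_{\bar0}=m$ and $\dim V_{\bar1}=2l$, and put
\[
a=m+1,\qquad b=l+1.
\]
The transpose involution on $M_n$ is the case $m=n$, $l=0$.
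We consider the space of relations among the contractions on $V^{\otimes2r}$,
\[
I_r(V)=\Big\{F\in\Q[\M_r]\;\Big|\;\sum_\sigma F(\sigma)\,\omega_\sigma=0\Big\}.
\]
We write $S^\mu$ for the irreducible module of the symmetric group indexed by $\mu$, and
$2\lambda=(2\lambda_1,2\lambda_2,\ldots)$. There is a multiplicity free decomposition
$\Q[\M_r]=\bigoplus_{\lambda\vdash r}S^{2\lambda}$; see \cite[VII.2]{Mac}.
The next theorem is the orthosymplectic form of the hook theorem of \cite{B-R}.
For $l=0$ it is the classical second fundamental theorem for the orthogonal group.

\begin{Theo}[\cite{Weyl}, \cite{Pro} for $l=0$; \cite{L-Z} in general]\label{sft}
The space $I_r(V)$ is the sum of those $S^{2\lambda}$ for which $2\lambda$ is not contained in the
$(m,2l)$-hook, that is, for which $\lambda_a\geq b$.
\end{Theo}

\begin{Prop}\label{kernel}
If $r<ab$, then $I_r(V)=0$. If $r\geq ab$, then $I_r(V)\subseteq\F(2b,\,r-ab)$.
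\end{Prop}
\begin{proof}
The first statement is immediate from Theorem \ref{sft}.
For the second, we identify $F\in\Q[\M_r]$ with the polynomial
$\sum_\sigma F(\sigma)\prod_{\{p,q\}\in\sigma}g_{pq}$ in commuting variables $g_{pq}=g_{qp}$.
Take a tableau of shape $2\lambda$ with columns $C_1,C_2,\ldots$, and put
\[
D_\lambda=\prod_{j=1}^{\lambda_1}\det(g_{pq})_{p\in C_{2j-1},\,q\in C_{2j}}.
\]
The column group acts on $D_\lambda$ by the sign character. By Young's rule, every constituent $S^\mu$
of the module generated by $D_\lambda$ satisfies $\mu\unlhd2\lambda$.
Now specialize $g_{pq}$ to $1$ if $p,q$ lie in the same row, and to $0$ otherwise.
This linear form is invariant under the row group, and takes the value $\pm1$ on $D_\lambda$.
So some constituent satisfies $\mu\unrhd2\lambda$. Therefore the module generated by $D_\lambda$
contains $S^{2\lambda}$.

It remains to show that $D_\lambda\in\F(2b,r-ab)$ when $\lambda_a\geq b$.
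In this case the first $b$ determinants have size at least $a$. By Laplace expansion,
$D_\lambda$ is a linear combination of products
\begin{equation}\label{minors}
\prod_{\{p,q\}\in K}g_{pq}\ \prod_{j=1}^b\det(g_{pq})_{p\in A_j,\,q\in B_j}.
\end{equation}
Here the $A_j$ and $B_j$ are disjoint sets of $a$ points each, and $K$ matches the remaining points,
so that $|K|=r-ab$.
Let $U$ have a symplectic basis $y_1,y_1',\ldots,y_b,y_b'$. Put $u_p=y_j$ on $A_j$ and $u_p=y'_j$ on $B_j$,
and assign $y_1$ and $y_1'$ to the two points of each pair in $K$.
By \eqref{odd}, the product \eqref{minors} equals $\pm1_K[u]$.
\end{proof}

Next we pass from identities to relations. Let $E=E_{\bar0}\oplus E_{\bar1}$ be the Grassmann algebra
on countably many generators, and put
\[
W=(V_{\bar0}\otimes E_{\bar0})\oplus(V_{\bar1}\otimes E_{\bar1}).
\]
The rule $\langle v\otimes\xi,v'\otimes\xi'\rangle=\langle v,v'\rangle\xi\xi'$ defines a symmetric
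$E_{\bar0}$-bilinear form on $W$. The algebra $M_{m,2l}(E)$ of even supermatrices acts on $W$, and
taking adjoints defines its orthosymplectic involution.
For $l=0$ this algebra has the same multilinear $*$-identities as $M_m$ with the transpose.

In characteristic $0$, linearization turns a $*$-identity into a multilinear one without raising the degree.
The multilinear identities of a given degree are the nonzero solutions of a linear system over $\Q$.
So it suffices to consider multilinear identities with rational coefficients.

\begin{Prop}\label{translate}
If $M_{m,2l}(E)$ has a multilinear $*$-identity $f$ of degree $r-1$ over $\Q$, then $I_r(V)$ contains a
nonzero function supported on the connected matchings.
\end{Prop}
\begin{proof}
For $w_1,\ldots,w_{2r}\in W$ and $1\leq i\leq r-1$, put
\[
x_i=w_{2i-1}\langle w_{2i},\,\cdot\,\rangle,\qquad\text{so that}\qquad
x_i^*=w_{2i}\langle w_{2i-1},\,\cdot\,\rangle.
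\]
For a multilinear monomial $h$ we then have
$\langle w_{2r},h\,w_{2r-1}\rangle=\prod_{\{p,q\}\in\sigma}\langle w_p,w_q\rangle$
with a connected matching $\sigma$. Its cycle leaves the point $2r$, visits the other pairs of $\iota$
in the order of the letters of $h$, and ends at $2r-1$. It enters the $i$-th pair at $2i-1$ or at $2i$,
according as the letter is $x_i$ or $x_i^*$. This is a bijection between multilinear monomials and
connected matchings.

Let $F(\sigma)$ be the coefficient in $f$ of the corresponding monomial, and let $F(\sigma)=0$ if $\sigma$
is not connected. Then $F\neq0$ and
\[
\sum_\sigma F(\sigma)\prod_{\{p,q\}\in\sigma}\langle w_p,w_q\rangle=0.
\]
Given homogeneous $v_1,\ldots,v_{2r}\in V$, take $w_p=v_p\otimes\xi_p$, where $\xi_p=1$ for even $v_p$
and the other $\xi_p$ are distinct generators of $E$. The product indexed by $\sigma$ becomes
$\omega_\sigma(v_1\otimes\cdots\otimes v_{2r})\,\xi_1\cdots\xi_{2r}$. Hence $F\in I_r(V)$.
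\end{proof}

\section{The lower bound}
We now combine the results of the two preceding sections.

\begin{Prop}\label{parity}
Let $F\in I_r(V)$ be nonzero, and suppose that $c(\sigma)$ has the same parity for all $\sigma$ in the
support of $F$. Then $r\geq2ab-4b^2$.
\end{Prop}
\begin{proof}
Choose $\sigma_0$ with $F(\sigma_0)\neq0$, and let $\psi$ be as in Proposition \ref{weight}.
All nonzero terms of
\begin{equation}\label{squares}
\sum_{\sigma\in\M_r}\psi(\sigma)F(\sigma)^2
\end{equation}
have the same sign, and the term of $\sigma_0$ is nonzero. So the sum is not zero.

On the other hand, Propositions \ref{kernel} and \ref{pfaff}(1) give $r\geq ab$ and
\[
\psi F^2\in\F\big(8b^2,\,2(r-ab)\big).
\]
By Proposition \ref{pfaff}(2), the sum \eqref{squares} would vanish if $2(2ab-r)>8b^2$.
Hence $r\geq2ab-4b^2$.
\end{proof}

\begin{Theo}\label{lower}
In characteristic $0$, every $*$-identity of $M_n$ with the transpose involution has degree at least $2n-3$.
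More generally, every $*$-identity of $M_{m,2l}(E)$ with the orthosymplectic involution has degree at least
\[
2(l+1)(m-2l-1)-1.
\]
\end{Theo}
\begin{proof}
By Propositions \ref{translate} and \ref{parity}, a multilinear identity of degree $r-1$ satisfies
$r\geq2b(a-2b)=2(l+1)(m-2l-1)$. For $m=n$ and $l=0$ this reads $r-1\geq2n-3$.
\end{proof}

\begin{Rem}
Theorem \ref{sft} alone gives $r\geq(m+1)(l+1)$. For fixed $l$ and large $m$, Theorem \ref{lower}
asymptotically doubles this bound.
\end{Rem}

\section{Identities of minimal degree}
In this section we show that Theorem \ref{lower} is sharp for even $n\geq4$.
We use Rosset's device \cite{Ros} of squaring a matrix with anticommuting entries.
We apply it to a block Pfaffian of the kind studied by Lopatin and Zubkov \cite{Lo-Z}.

\begin{Prop}\label{identity}
Let $n\geq4$ be even. Put $\gamma_i=n-2$ for even $i$ and $\gamma_i=-n$ for odd $i$. Then
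\begin{equation}\label{id}
\sum_{i=0}^{n-2}\gamma_i\sum_{w\in\mathfrak{S}_{2n-4}}\sgn(w)\,
x_{w(1)}\cdots x_{w(2i)}\,z\,x_{w(2i+1)}\cdots x_{w(2n-4)}=0
\end{equation}
for all skew-symmetric $n\times n$ matrices $x_1,\ldots,x_{2n-4},z$.
\end{Prop}
\begin{proof}
Let $\xi_1,\ldots,\xi_{2n-4},\theta,\theta'$ be distinct generators of $E$. Put
\[
X=\sum_i\xi_ix_i,\qquad Y=X^2,\qquad T=\theta X,\qquad T'=\theta'X,\qquad\eta=\theta\theta'.
\]
The matrices $Y,T,T'$ are skew-symmetric, and their entries lie in the commutative ring $E_{\bar0}$.
Both $T$ and $T'$ commute with $Y$, and
\[
TT'=-\eta Y,\qquad T'T=\eta Y.
\]
Since the entries of $X$ anticommute, $\tr(X\cdot X^{2j-1})=-\tr(X^{2j-1}\cdot X)$.
Thus $\tr Y^j=0$ for $j\geq1$, and so $\det(t\pm Y)=t^n$.

We work with Laurent series in $t^{-1}$. Let $z'$ be another skew-symmetric matrix, and put
\begin{gather*}
P=(t+Y)^{-1},\qquad Q=(t-Y)^{-1},\qquad S=PQ=(t^2-Y^2)^{-1},\\
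L=P(T+z)Q(T'+z').
\end{gather*}
The skew-symmetric matrix
\[
\begin{pmatrix}T+z&t+Y\\-t+Y&T'+z'\end{pmatrix}
\]
has determinant $\det(t+Y)\det(t-Y)\det(1+L)=t^{2n}\det(1+L)$.
Its Pfaffian is a polynomial in $t$ with leading term $\pm t^n$. Therefore the coefficient of $t^{-n-1}$ in
\[
\det(1+L)^{1/2}=1+\tfrac12\tr L+\tfrac18(\tr L)^2-\tfrac14\tr L^2+\cdots
\]
is zero. We may rescale $T,T',z,z'$ independently, so the same holds for the part which is
linear in each of these four matrices. That part is
\begin{equation}\label{four}
\begin{split}
&\tfrac14\tr(PTQT')\tr(PzQz')+\tfrac14\tr(PTQz')\tr(PzQT')\\
&\qquad-\tfrac12\tr(PTQT'PzQz')-\tfrac12\tr(PzQT'PTQz').
\end{split}
\end{equation}
The first term vanishes because $\tr(PTQT')=-\eta\tr(YS)=0$.
The second is $\frac14\tr(STz')\tr(ST'z)$. It contains only even powers of $t$, while $n+1$ is odd.
The last two terms add up to $-\frac12\eta\tr(Hz')$, where
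\[
H=PzQSY-YSPzQ.
\]
The matrix $H$ does not involve $\theta$ or $\theta'$. It is skew-symmetric, since $Q$ is the transpose of $P$.
As $z'$ is an arbitrary skew-symmetric matrix, the coefficient of $t^{-n-1}$ in $H$ is zero.

Finally, $QSY=\sum_j\lceil j/2\rceil Y^jt^{-j-2}$ and $-YSP=\sum_i\lceil i/2\rceil(-Y)^it^{-i-2}$. Hence
\[
H=\sum_{i,j\geq0}(-1)^i\big(\lceil i/2\rceil+\lceil j/2\rceil\big)\,Y^izY^j\,t^{-i-j-3}.
\]
The coefficient of $t^{-n-1}$ is $\frac12\sum_i\gamma_iY^izY^{n-2-i}$.
Taking the coefficient of $\xi_1\cdots\xi_{2n-4}$, we obtain \eqref{id}.
\end{proof}

\begin{Theo}\label{main}
For even $n\geq4$ we have $d_t(n)=2n-3$. For odd $n\geq3$ we have $2n-3\leq d_t(n)\leq2n-2$.
The same statements hold for the least degree of a nonzero polynomial which vanishes on all
skew-symmetric $n\times n$ matrices.
\end{Theo}
\begin{proof}
A nonzero polynomial which vanishes on skew-symmetric matrices gives a $*$-identity of the same degree,
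by the substitution $x\mapsto x-x^*$ in each variable. So the lower bounds follow from Theorem \ref{lower}.
The upper bounds follow from Proposition \ref{identity} for even $n$, and for odd $n$ from the vanishing of
$s_{2n-2}$ on skew-symmetric matrices \cite{Row1}.
\end{proof}

\begin{Rem}
Multilinear identities are unchanged by extension of scalars. Hence Theorem \ref{main} holds for every
central simple algebra of degree $n$ with an orthogonal involution in characteristic $0$.
\end{Rem}

\section{The symplectic involution}
The symplectic involution corresponds to $m=0$, where Theorem \ref{lower} gives nothing.
In this section we improve Giambruno's bound by a direct induction.
Let $n=2k$. We regard $M_n$ as $M_k(M_2)$ with $(y_{ij})^*=(\bar y_{ji})$, where $\bar y=\tr(y)-y$.
The words symmetric and skew now refer to this involution.
In $M_2$ the symmetric elements are the scalars, and the skew elements are those of trace zero.

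The following fact is known. It amounts to the nonvanishing of the top power of the
$4$-form of Kraines \cite{Kra}.

\begin{Prop}\label{standard}
For $k\geq2$ and $1\leq d\leq4k-4$, the polynomial $s_d$ does not vanish on the symmetric elements of $M_{2k}$.
\end{Prop}
\begin{proof}
The vanishing of $s_d$ implies that of $s_{d+1}$, so we may take $d=4k-4$.
It suffices to consider Hermitian $k\times k$ matrices over the real quaternions, whose imaginary units
we denote by $\mathbf{e}_1,\mathbf{e}_2,\mathbf{e}_3$.
For $j=2,\ldots,k$, let $\zeta_j=\xi_{j0}+\sum_{p=1}^3\xi_{jp}\mathbf{e}_p$, with distinct Grassmann
generators $\xi_{jp}$. Let $X$ have the entries $X_{j1}=\zeta_j$ and $X_{1j}=\bar\zeta_j$, and zeros elsewhere.
Then $X$ is a combination of $4k-4$ Hermitian matrices with the coefficients $\xi_{jp}$.
So we have to show that $X^{4k-4}\neq0$.

We have $\bar\zeta_j\zeta_j=2\sum_p\alpha_{jp}\mathbf{e}_p$, where
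$\alpha_{j1}=\xi_{j0}\xi_{j1}-\xi_{j2}\xi_{j3}$, and $\alpha_{j2},\alpha_{j3}$ are obtained by permuting
$1,2,3$ cyclically. These elements satisfy
\[
\alpha_{jp}\alpha_{jq}=-2\delta_{pq}\,\xi_{j0}\xi_{j1}\xi_{j2}\xi_{j3}.
\]
Put $\alpha_p=\sum_j\alpha_{jp}$. The $(1,1)$-entry of $X^{4k-4}$ is
$(-4)^{k-1}(\alpha_1^2+\alpha_2^2+\alpha_3^2)^{k-1}$.
By the relations above, $(\sum_pt_p\alpha_p)^{2k-2}$ is the same nonzero element for all unit vectors
$(t_1,t_2,t_3)$. Its average over the sphere is a constant multiple of
$(\alpha_1^2+\alpha_2^2+\alpha_3^2)^{k-1}$, which is therefore nonzero.
\end{proof}

\begin{Theo}
For every even $n\geq2$ we have $d_s(n)\geq3n/2-1$.
\end{Theo}
\begin{proof}
An identity can be multiplied by new variables. So it suffices to show that $M_{2k}$ has no multilinear
$*$-identity of degree $d=3k-2$. This is clear for $k=1$, and we use induction on $k$.

Let $k\geq2$, and let $f(x_1,\ldots,x_d)$ be such an identity. We decompose the variables, and then $f$ itself,
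into symmetric and skew parts. Thus we may assume $x_i^*=\varepsilon_ix_i$ and $f^*=\varepsilon_0f$
with signs $\varepsilon_0,\ldots,\varepsilon_d$. We add a variable $x_0$ with $x_0^*=\varepsilon_0x_0$.
For a cyclic word $x_0h$ containing each of $x_0,\ldots,x_d$ once, let $\kappa(x_0h)$ be the coefficient
of $h$ in $f$. Reversing a cyclic word multiplies $\kappa$ by $\varepsilon_0\cdots\varepsilon_d$.
Hence the polynomial
\[
f_i=\sum_h\kappa(x_ih)\,h
\]
satisfies $f_i^*=\varepsilon_if_i$, and $\tr(x_if_i)=\tr(x_0f)=0$.
The trace form is nondegenerate on the symmetric elements and on the skew elements.
So every $f_i$ is an identity.

Fix $i$ and write $f_i=\sum x_px_qx_s\,g_{pqs}$, collecting monomials by their first three letters.
Let $e$ be the unit of the first diagonal block $M_2$, and let $e'=1-e$. For fixed distinct $p,q,s$, substitute
\[
x_p,x_q\in eM_{2k}e,\qquad x_s=y+\varepsilon_sy^*\quad\text{with $y\in eM_{2k}e'$},
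\]
and take all the other variables in $e'M_{2k}e'\cong M_{2k-2}$. Then $ef_ie'=0$ becomes
\[
x_px_q\,y\,g_{pqs}+x_qx_p\,y\,g_{qps}=0.
\]
Choose each of $x_p,x_q$ to be $1$ or $\operatorname{diag}(1,-1)$, according to its type.
Since $y$ is arbitrary, $g_{pqs}+g_{qps}$ vanishes on $M_{2k-2}$.
Its monomials have degree $3(k-1)-2$, so it is the zero polynomial by induction.
If $x_p$ and $x_q$ are both skew, we can also choose the matrix units $e_{12}$ and $e_{21}$ of $M_2$.
This gives $g_{pqs}=0$ in the same way.

Since $i$ was arbitrary, $\kappa$ changes sign whenever two adjacent letters of a cyclic word are exchanged,
and it vanishes whenever two skew letters are adjacent.
By the first property $\kappa$ vanishes nowhere. By the second, at most one of $x_0,\ldots,x_d$ is skew.
Choose $i$ so that all the variables other than $x_i$ are symmetric.
Then $f_i$ is a nonzero multiple of $s_d$ in symmetric variables.
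As $d=3k-2\leq4k-4$, this contradicts Proposition \ref{standard}.
\end{proof}

\end{document}
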